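\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{questions}[theorem]{Questions}

\numberwithin{equation}{theorem}

\begin{document}
\title{Division Rings and their Ring Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Hausdorff ring topology on a division ring cannot always be weakened to a Hausdorff division ring topology, which answers a question of Arnautov. In fact every division ring embeds in one that carries a minimal, locally bounded ring topology with discontinuous inversion. We then prove that, among the division rings which are countably generated over their centre, such a weakening always exists precisely for those of finite dimension over the centre.
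\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $D$ be a division ring. A \textit{ring topology} on $D$ is one in which subtraction and multiplication are continuous, and it is a \textit{division ring topology} if inversion is also continuous on $D^{\times}$. The two notions differ already on $\mathbb{Q}$, as one sees by taking the non-zero ideals of $\mathbb{Z}$ as a base at $0$.

For commutative fields the difference can always be removed by discarding some open sets. This is a theorem of Gelbaum, Kalisch and Olmsted from 1951; see \cite{Warner} for the surrounding theory.
\begin{theorem}\cite{GKO}\label{GKO_thm}
Every Hausdorff ring topology on a commutative field can be weakened to a Hausdorff ring topology in which inversion is continuous.
\end{theorem}
In particular, inversion is automatically continuous in any \textit{minimal} Hausdorff ring topology on a field. The proof replaces each neighbourhood $U$ of $0$ by $U(1+U)^{-1}$, and it needs commutativity in order to add and multiply these fractions. In the Dniester Notebook, Arnautov asked whether the conclusion survives without commutativity.
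\begin{question}\cite{Dniester}\label{main_question}
Can every Hausdorff ring topology on a division ring be weakened to a Hausdorff division ring topology?
\end{question}
To the best of our knowledge this has remained open. There are flexible ways of building ring topologies by induction, due to Hinrichs \cite{Hinrichs}, Kiltinen \cite{Kiltinen} and Arnautov \cite{Arnautov}; the last of these shows that every countably infinite ring has a non-discrete Hausdorff ring topology. However, these methods apply equally well to fields, so by Theorem~\ref{GKO_thm} a negative answer requires some further, purely noncommutative, ingredient.

Our ingredient is the quadruple
\[x, \qquad y, \qquad (1+x)a, \qquad ya-1.\]
When inversion is continuous these four elements cannot all tend to $0$. On the other hand, if $x$, $y$ and $a$ are free variables then the four elements generate a free algebra, so this obstruction is invisible to addition and multiplication. In \S\ref{minimal} we use this to answer Question~\ref{main_question} in the negative, with a topology which cannot be weakened at all.
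\begin{theorem}[Theorem~\ref{minimal_thm}]\label{intro_minimal}
Every division ring $K$ embeds in a division ring of cardinality $\max(|K|,\aleph_0)$ which carries a minimal, locally bounded, metrizable ring topology in which inversion is not continuous.
\end{theorem}
The division rings in Theorem~\ref{intro_minimal} are built for the purpose, and one might hope that the familiar ones behave better. In \S\ref{further} and \S\ref{consequences} we show that they do not, by finding the exact range of Theorem~\ref{GKO_thm} under a mild countability hypothesis.
\begin{theorem}[Theorem~\ref{infinite_thm}, Theorem~\ref{dichotomy}]\label{intro_dichotomy}
Let $D$ be a division ring which is countably generated, as a division ring, over its centre $Z$.
\begin{enumerate}[(i)]
\item If $[D:Z]$ is finite, every Hausdorff ring topology on $D$ can be weakened to a Hausdorff division ring topology.
\item If $[D:Z]$ is infinite, $D$ has a metrizable ring topology for which the only weaker division ring topology is the indiscrete one.
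\end{enumerate}
\end{theorem}
No restriction is placed on the characteristic or the cardinality of $Z$, so part (ii) applies for instance to the complex Weyl division rings. The paper ends with some examples and questions.

\section{Conventions and Notation}\label{notation}
Rings are associative with $1$. For subsets $U$, $V$ of a ring, $U \pm V$ and $UV$ denote the sets of all elements $u \pm v$ and $uv$ with $u \in U$, $v \in V$; no spans are taken.

A descending chain $U_1 \supseteq U_2 \supseteq \dots$ of subsets of $D$ containing $0$ is a base at $0$ for a ring topology provided that
\[U_{i+1} - U_{i+1} \subseteq U_i, \qquad U_{i+1}U_{i+1} \subseteq U_i\]
for all $i$, and that for each $c \in D$ we have $cU_{i+1} \cup U_{i+1}c \subseteq U_i$ for all large $i$. The closure of $0$ is an ideal, so a ring topology on a division ring is either Hausdorff or indiscrete. A Hausdorff ring topology with a countable base at $0$ is metrizable.

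A subset $B$ is \textit{bounded} if for each neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ with $BV \cup VB \subseteq U$, and the topology is \textit{locally bounded} if $0$ has a bounded neighbourhood. A Hausdorff ring topology is \textit{minimal} if no strictly weaker ring topology is Hausdorff.

Let $E$ be a division ring, $C$ a subfield of its centre and $\mathcal{X}$ a set of variables. We write $E_C\langle \mathcal{X} \rangle$ for the coproduct of the $C$-algebras $E$ and $C\langle \mathcal{X}\rangle$. If $\mathcal{B}$ is a $C$-basis of $E$, the monomials
\[b_0X_1b_1 \cdots X_mb_m \qquad (m \geq 0,\ b_j \in \mathcal{B},\ X_j \in \mathcal{X})\]
form a $C$-basis of $E_C\langle \mathcal{X} \rangle$. We will use two classical results about this ring, due to Cohn and Amitsur respectively.
\begin{theorem}\cite[Theorem~5.4.1]{Cohn}\label{Cohn_thm}
The ring $E_C\langle \mathcal{X} \rangle$ embeds in a division ring. In particular, it is a domain.
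\end{theorem}
\begin{theorem}\cite{Amitsur}\label{Amitsur_thm}
If $C$ is the centre of $E$ and $[E:C]$ is infinite, then no non-zero element of $E_C\langle X_1, \dots, X_d \rangle$ vanishes at every point of $E^d$.
\end{theorem}

\section{A division ring and its minimal topology}\label{minimal}
This section is devoted to the following result.
\begin{theorem}\label{minimal_thm}
Let $K$ be a division ring. There is a division ring $D \supseteq K$ of cardinality $\max(|K|,\aleph_0)$ with a minimal, locally bounded, metrizable ring topology which is not a division ring topology.
\end{theorem}
We first record the two properties of our quadruple, both of which are needed again in \S\ref{further}.
\begin{definition}
A sequence of triples $(x_n,y_n,a_n)$ in a topological ring is \textit{blocking} if each of
\[x_n, \qquad y_n, \qquad (1+x_n)a_n, \qquad y_na_n-1\]
tends to $0$.
\end{definition}
\begin{lemma}\label{blocking_lemma}
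If a ring topology $\tau$ on a division ring admits a blocking sequence, then every division ring topology $\tau' \subseteq \tau$ is indiscrete.
\end{lemma}
\begin{proof}
Suppose that $\tau'$ is Hausdorff. The sequence is still blocking for $\tau'$, so $1+x_n \neq 0$ for large $n$ and $(1+x_n)^{-1} \to 1$. Hence
\[a_n = (1+x_n)^{-1}\cdot(1+x_n)a_n \to 0,\]
and so $y_na_n \to 0$. This contradicts $y_na_n \to 1$.
\end{proof}
\begin{lemma}\label{free_lemma}
Let $E$ be a division ring, $C$ a subfield of its centre and $\mathcal{U}$ any set of additional variables. The homomorphism
\[\theta: E_C\langle T_1,T_2,T_3,T_4, \mathcal{U}\rangle \longrightarrow E_C\langle X,Y,A,\mathcal{U}\rangle\]
which fixes $E$ and $\mathcal{U}$ and sends $T_1, T_2, T_3, T_4$ to $X$, $Y$, $(1+X)A$, $YA-1$ is injective.
\end{lemma}
\begin{proof}
Give $T_3$ and $T_4$ degree $2$, and all other variables degree $1$. Let $\theta_0$ be the graded homomorphism defined like $\theta$, except that $T_3 \mapsto XA$ and $T_4 \mapsto YA$.

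Choose a $C$-basis of $E$ containing $1$. Then $\theta_0$ takes basis monomials to basis monomials. A monomial can be recovered from its image, by joining each occurrence of $A$ to the variable immediately before it, and so $\theta_0$ is injective. If $f \neq 0$ has top homogeneous component $f_m$, then the degree $m$ component of $\theta(f)$ is $\theta_0(f_m) \neq 0$.
\end{proof}
\begin{remark}
In a commutative ring the four elements satisfy $T_2T_3 = (1+T_1)(1+T_4)$, a relation with non-zero constant term. Thus a Hausdorff ring topology on a field has no blocking sequence, as Theorem~\ref{GKO_thm} predicts.
\end{remark}

We will construct $D$ as the union of a chain of division rings, keeping track of the future neighbourhoods of $0$ as we go. Let $P$ be the prime field of $K$.
\begin{definition}
A \textit{ladder} on a division ring $E \supseteq P$ is a sequence of pairs $(R_j,I_j)_{j \geq 1}$, where $R_j$ is a $P$-subalgebra of $E$ and $I_j$ is an ideal of $R_j$, such that
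\[R_1 \subseteq R_2 \subseteq \dots, \qquad I_1 \supseteq I_2 \supseteq \dots.\]
It has \textit{length at most $n$} if $R_j = E$ and $I_j = 0$ for all $j > n$.
\end{definition}
In the next lemma, (ii) adds one term of a blocking sequence and (iii) will be responsible for minimality. The proof borrows the creation and annihilation operators on a full Fock space from the theory of operator algebras; compare \cite{Pimsner}.
\begin{lemma}\label{ladder_lemma}
Let $(R_j,I_j)$ be a ladder of length at most $n$ on $E$, where $n \geq 0$. There is a division ring $E' \supseteq E$ of cardinality $\max(|E|,\aleph_0)$ and a ladder $(R_j',I_j')$ of length at most $n+1$ on $E'$ such that:
\begin{enumerate}[(i)]
\item $R_j \subseteq R_j'$ and $I_j' \cap E = I_j$ for all $j$;
\item there are non-zero $x,y,a \in E'$ with $x$, $y$, $(1+x)a$, $ya-1 \in I_{n+1}'$;
\item whenever $1 \leq i \leq n$ and $d \in E \backslash I_i$, there are $u,v \in R_i'$ with $1-udv \in I_{n+1}'$.
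\end{enumerate}
\end{lemma}
\begin{proof}
For each pair $\alpha = (d,i)$ as in (iii), introduce two variables $U_\alpha$ and $V_\alpha$, and let $\mathcal{U}$ be the set of all of these. By Theorem~\ref{Cohn_thm} we can take $E'$ to be a division ring containing, and generated by, $E_P\langle X,Y,A,\mathcal{U}\rangle$. Using Lemma~\ref{free_lemma}, we regard
\[F = E_P\langle T_1,T_2,T_3,T_4,\mathcal{U}\rangle\]
as a subring of $E'$. Let $J$ be the ideal of $F$ generated by $T_1, \dots, T_4$ and the elements $1 - U_\alpha dV_\alpha$ for $\alpha = (d,i)$.

For $1 \leq l \leq n$, let $B_l$ be the subring of $F$ generated by $R_l$ and those $U_\alpha$, $V_\alpha$ for which $\alpha = (d,i)$ has $i \leq l$. Let $J_l$ be the ideal of $B_l$ generated by $I_l$. We define
\begin{align*}
I_j' &= J_j + \dots + J_n + J, & R_j' &= B_j + I_j' & &(1 \leq j \leq n),\\
I_{n+1}' &= J, & R_{n+1}' &= F, \\
I_j' &= 0, & R_j' &= E' & &(j > n+1).
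\end{align*}
If $j \leq l$ then $J_j \subseteq B_j \subseteq B_l$, so $J_l$ is stable under multiplication on either side by $B_j$ and by $J_j$. It follows that $R_j'$ is a subalgebra and that $I_j'$ is an ideal of it. Also $R_j' = B_j + I_{j+1}' \subseteq R_{j+1}'$ for $j \leq n$. We therefore have a ladder, and it satisfies (ii) with $(x,y,a) = (X,Y,A)$ and (iii) with $(u,v) = (U_\alpha,V_\alpha)$.

The only part of (i) requiring proof is the inclusion $I_j' \cap E \subseteq I_j$ for $j \leq n+1$. For this it is enough to find a $P$-linear map $\epsilon: F \to E$ such that
\begin{equation}\label{epsilon_conditions}
\epsilon|_E = \mathrm{id}, \qquad \epsilon(J) = 0, \qquad \epsilon(J_l) \subseteq I_l \quad (1 \leq l \leq n).
\end{equation}
For each $\alpha = (d,i)$, choose a $P$-linear map $\phi_\alpha: E \to P$ with $\phi_\alpha(I_i) = 0$ and $\phi_\alpha(d) = 1$. Let $H$ be the subring of $F$ generated by $E$ and all the $V_\alpha$, so that
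\[H = E \oplus \bigoplus_\beta\, (E \otimes_P V_\beta H).\]
We make $H$ into a left $F$-module. The elements of $E$ and the $V_\alpha$ act by left multiplication, the variables $T_1, \dots, T_4$ act as zero, and $U_\alpha$ acts by
\[U_\alpha \cdot c = 0, \qquad U_\alpha \cdot (cV_\beta h) = \delta_{\alpha\beta}\,\phi_\alpha(c)\,h \qquad (c \in E,\ h \in H).\]
These operators are $P$-linear, so they define an action of the coproduct $F$. Let $\epsilon(f)$ be the constant term of $f \cdot 1$. Since $U_\alpha dV_\alpha$ acts as the identity, $J$ annihilates $H$, and the first two conditions in \eqref{epsilon_conditions} hold.

For the third, let $H_l$ be the $P$-span of the monomials $c_0V_{\beta_1}c_1 \cdots V_{\beta_m}c_m$ with all $c_j \in R_l$. Let $H_l^0$ be the span of those among them which have at least one $c_j \in I_l$. Both subspaces are stable under $R_l$ and the $V_\alpha$. They are also stable under $U_\alpha$ when $\alpha = (d,i)$ with $i \leq l$. Indeed, $U_\alpha$ either kills a monomial or replaces its initial factor $c_0V_{\alpha}$ by the scalar $\phi_\alpha(c_0)$, and this scalar is zero if $c_0 \in I_l \subseteq I_i$.

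Thus $H_l$ and $H_l^0$ are $B_l$-submodules of $H$. As $1 \in H_l$ and $I_l \cdot H_l \subseteq H_l^0$, we get $J_l \cdot 1 \subseteq H_l^0$. The constant term of any element of $H_l^0$ lies in $I_l$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal_thm}]
Start from $D_0 = K$ with its ladder of length at most $0$. Repeated use of Lemma~\ref{ladder_lemma} gives division rings $D_0 \subseteq D_1 \subseteq \dots$, where $D_n$ has a ladder $(R_j^{(n)}, I_j^{(n)})$ of length at most $n$. Put
\[D = \bigcup_n D_n, \qquad R_j = \bigcup_n R_j^{(n)}, \qquad I_j = \bigcup_n I_j^{(n)}.\]
Then $D$ has the required cardinality and $(R_j,I_j)$ is a ladder on $D$. By Lemma~\ref{ladder_lemma}~(i), $I_j \cap D_n = I_j^{(n)}$. In particular $I_{n+1} \cap D_n = 0$, while $D_n \subseteq R_{n+1}$, and so
\[\bigcap_j I_j = 0, \qquad \bigcup_j R_j = D.\]
Since $R_iI_j \cup I_jR_i \subseteq I_j$ for $j \geq i$, the $I_j$ form a base at $0$ for a metrizable ring topology $\tau$, and $R_1$ is a bounded neighbourhood of $0$. By Lemma~\ref{ladder_lemma}~(ii), every $I_j$ is non-zero and $\tau$ admits a blocking sequence. Hence $\tau$ is not a division ring topology, by Lemma~\ref{blocking_lemma}.

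For minimality we adapt the usual argument for the topology of a valuation. Let $\tau' \subseteq \tau$ be a Hausdorff ring topology, and choose a $\tau'$-neighbourhood $W$ of $0$ such that $1 \not\in WWW + W$. Given $i$, take $m \geq i$ with $I_m \subseteq W$, and a non-zero element $c \in I_m$. We claim that $cWc \subseteq I_i$.

If not, there is some $w \in W$ with $d = cwc \not\in I_i$. Choose $n \geq m$ such that $d \in D_n$. Lemma~\ref{ladder_lemma}~(iii) provides $u,v \in R_i$ with $1-udv \in I_{n+1} \subseteq W$. Both $uc$ and $cv$ lie in $I_m \subseteq W$, and so
\[1 = (uc)w(cv) + (1-udv) \in WWW + W,\]
a contradiction. Now $cWc$ is a $\tau'$-neighbourhood of $0$, because $c$ is invertible. Therefore every $I_i$ is a $\tau'$-neighbourhood of $0$, and $\tau' = \tau$.
\end{proof}

\section{Further division rings}\label{further}
In \S\ref{minimal} we were free to adjoin new variables at every step. We now work inside a given division ring, where the best we can do is to find elements which imitate free variables up to a prescribed degree.

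Throughout this section, $D$ is a division ring of infinite dimension over its centre $Z$, generated as a division ring by $Z$ and a sequence $g_1, g_2, \dots$ (repetitions being allowed).
\begin{theorem}\label{infinite_thm}
There is a metrizable ring topology on $D$ which admits a blocking sequence. Every weaker division ring topology is therefore indiscrete.
\end{theorem}
When $Z$ is uncountable we have to handle uncountably many coefficients at each step, and the next definition says how many we can afford.
\begin{definition}\label{small_def}
If $Z$ is countable, a subset $S$ of $D$ is \textit{small} if it is finite. If $Z$ is uncountable, $S$ is \textit{small} if there is an integer $n$ such that each $s \in S$ lies in the division ring generated by $g_1, \dots, g_n$ and at most $n$ elements of $Z$, which may depend on $s$.
\end{definition}
In both cases finite sets are small, $D$ is the union of a countable ascending chain of small sets, and $S \cup S'$, $S \pm S'$ and $SS'$ are small whenever $S$ and $S'$ are.

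An \textit{expression of size at most $N$ over $S$} is a formal sum of at most $N$ terms $c_0X_{i_1}c_1 \cdots X_{i_m}c_m$ with $0 \leq m \leq N$ and all $c_j \in S$. It can be evaluated at elements of $D$. It also represents an element of $E_C\langle X_1, X_2, \dots \rangle$ for any division subring $E \supseteq S$ with centre $C$.
\begin{proposition}\label{generic_prop}
Let $S$ be small and $N \geq 1$. There exist a division subring $E \supseteq S$ of $D$, with centre $C$, and a point $t \in E^3$ with the following property. If $h$ is an expression of size at most $N$ over $S$ which represents a non-zero element of $E_C\langle X_1,X_2,X_3\rangle$, then $h(t) \neq 0$.
\end{proposition}
For uncountable $Z$ the proof needs a quantitative form of the standard length reduction argument in $E \otimes_C E$.
\begin{lemma}\label{rank_lemma}
Let $E$ be a division ring with centre $C$, and let $G$ be a finite subset of $E$ whose centralizer in $E$ is $C$. Given a finite-dimensional $C$-subspace $W_0$ of $E$, define $W_{m+1} = W_m + \sum_{g \in G} gW_m$. If $\sum_{i=1}^m a_i \otimes b_i$ is non-zero in $E \otimes_C E$, then the map $\Lambda(w) = \sum_{i=1}^m a_iwb_i$ satisfies
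\[\dim_C \Lambda(W_m) \geq 2^{-m}\dim_C W_0.\]
\end{lemma}
\begin{proof}
We use induction on $m$. If $m = 1$ then $\Lambda$ is injective. For $m > 1$ we may assume that the tensor cannot be written with fewer terms, so the $a_i$ are linearly independent over $C$, as are the $b_i$. Multiplying $\Lambda$ on the left by $a_1^{-1}$, we may also assume that $a_1 = 1$.

Now $a_2 \not\in C$, so it fails to commute with some $g \in G$. The map
\[\Lambda'(w) = \Lambda(gw) - g\Lambda(w) = \sum_{i=2}^m (a_ig - ga_i)wb_i\]
therefore comes from a non-zero tensor with $m-1$ terms. Since $\Lambda'(W_{m-1}) \subseteq \Lambda(W_m) + g\Lambda(W_m)$, the result follows from the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic_prop}]
Suppose first that $Z$ is countable, and take $E = D$. There are only finitely many expressions $h$ to consider. Their product in $D_Z\langle X_1,X_2,X_3\rangle$ is non-zero by Theorem~\ref{Cohn_thm}, and Theorem~\ref{Amitsur_thm} gives a point $t$ at which it does not vanish.

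Now suppose that $Z$ is uncountable, and let $n_0$ be an integer for $S$ as in Definition~\ref{small_def}. Set
\[\beta = N(N+1), \qquad M = \sum_{m=0}^N 3^m\beta^{m+1}, \qquad r = \beta n_0 + M.\]
Thus $\beta$ bounds the number of coefficients in $h$, and $M$ bounds the number of monomials of degree at most $N$ which can be formed from $\beta$ coefficients and three variables.

Let $D_n$ be the division ring generated by $Z$ and $g_1, \dots, g_n$. If the dimensions of the $D_n$ over their centres were bounded for $n \geq n_0$, then $D$ would satisfy a standard identity, and $[D:Z]$ would be finite by Theorem~\ref{Amitsur_thm}. We can therefore choose $n \geq n_0$ so that $E = D_n$ has dimension greater than $2^{NM}r$ over its centre $C$. Note that $S \subseteq E$, that $Z \subseteq C$, and that $C$ is the centralizer of $\{g_1, \dots, g_n\}$ in $E$. By Lemma~\ref{rank_lemma} there is a $C$-subspace $W$ of $E$, with a finite basis $w_1, \dots, w_\ell$, such that
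\begin{equation}\label{rank_bound}
\dim_C \Lambda(W) > r
\end{equation}
for every map $\Lambda$ coming from a non-zero tensor with at most $NM$ terms.

Let $E_0$ be the countable division ring generated by $g_1, \dots, g_n$ and $w_1, \dots, w_\ell$. Its centre $C_0$ is contained in $C$. Since $Z$ is uncountable, we can choose $3\ell$ elements $s_{ij} \in Z$ which are algebraically independent over $C_0$. We define $t = (t_1,t_2,t_3)$ by
\[t_i = \sum_{j=1}^{\ell} s_{ij}w_j.\]

Let $h$ be an expression as in the statement, and let $\mathcal{B}$ be a maximal $C$-linearly independent subset of its coefficients. Write $\mathcal{M}$ for the set of monomials $b_0X_{i_1}b_1 \cdots X_{i_m}b_m$ with $m \leq N$ and $b_j \in \mathcal{B}$, so that $|\mathcal{M}| \leq M$. As $h$ represents a non-trivial $C$-linear combination of these, it suffices to prove that the elements $\mu(t)$, $\mu \in \mathcal{M}$, are linearly independent over $C$.

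Suppose they are not, and take a non-trivial relation
\begin{equation}\label{relation}
\sum_{\mu \in \mathcal{M}} c_\mu\, \mu(t) = 0 \qquad (c_\mu \in C)
\end{equation}
in which the largest degree $e$ of a monomial that occurs is as small as possible. We have $e \geq 1$, since $\mathcal{B}$ is independent. For $i = 1,2,3$, define
\[\Lambda_i(w) = \sum_{\mu}\ \sum_{\mu = \mu'X_i\mu''} c_\mu\, \mu'(t)\,w\,\mu''(t),\]
where the inner sum runs over the occurrences of $X_i$ in $\mu$. In each non-zero term, $\mu'$ and $\mu''$ are members of $\mathcal{M}$ of degree less than $e$. The values of such monomials are independent by the choice of $e$, and different terms have different pairs $(\mu',\mu'')$. Hence the tensor defining $\Lambda_i$ is non-zero whenever $X_i$ occurs in \eqref{relation}. It has at most $NM$ terms, so by \eqref{rank_bound} the $C$-linear map
\[\Phi: C^{3\ell} \to E, \qquad (\xi_{ij}) \mapsto \sum_{i=1}^3 \Lambda_i\Big(\sum_{j=1}^\ell \xi_{ij}w_j\Big)\]
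has rank greater than $r$.

We obtain the opposite inequality by differentiating \eqref{relation}. The set $\mathcal{B}$ lies in the division ring generated by $E_0$ and at most $\beta n_0$ elements of $Z$. Let $L_0$ be the subfield of $C$ generated by $C_0$, these elements and the $c_\mu$, and let $L = L_0(s_{ij})$. The transcendence degree of $L_0$ over $C_0$ is at most $r$, so that of $L$ over $L_0$ is at least $3\ell - r$. Consequently
\[\dim_L \mathrm{Der}_{L_0}(L) \geq 3\ell - r.\]
Since $C_0$ is the centre of $E_0$, the ring $E_0 \otimes_{C_0} L$ is simple, and so multiplication embeds it in $E$. It is Noetherian, because $L$ is a finitely generated field extension of $C_0$. It is therefore an Ore domain, whose ring of fractions is the division subring $E_1$ of $E$ generated by $E_0$ and $L$.

For $\partial \in \mathrm{Der}_{L_0}(L)$, the derivation $1 \otimes \partial$ extends to $E_1$. Its kernel is a division ring containing $E_0$ and $L_0$, and hence also $\mathcal{B}$, the $c_\mu$ and the $w_j$. Applying it to \eqref{relation}, we find that the vector $(\partial s_{ij})$ lies in $\ker \Phi$. This vector determines $\partial$, and vectors in $L^{3\ell}$ which are independent over $L$ remain independent over $C$. Thus $\dim_C \ker \Phi \geq 3\ell - r$ and $\Phi$ has rank at most $r$, which is the desired contradiction.
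\end{proof}

With this in hand, we can build the topology by the inductive method of \cite{Hinrichs}, \cite{Kiltinen} and \cite{Arnautov}.
\begin{proof}[Proof of Theorem~\ref{infinite_thm}]
Write $D$ as the union of small sets $S_1 \subseteq S_2 \subseteq \dots$ with $1 \in S_1$. We will choose triples $(x_n,y_n,a_n)$ one at a time, and we put
\[Q_n = \{x_n,\ y_n,\ (1+x_n)a_n,\ y_na_n-1\}.\]
Once $Q_1, \dots, Q_n$ are known, set $U_{n+1}^{(n)} = \{0\}$ and define, for $i = n, n-1, \dots, 1$,
\begin{equation}\label{recursion}
U_i^{(n)} = Q_i \,\cup\, \big(U_{i+1}^{(n)} - U_{i+1}^{(n)}\big) \,\cup\, U_{i+1}^{(n)}U_{i+1}^{(n)} \,\cup\, S_iU_{i+1}^{(n)}S_i.
\end{equation}
We claim that the triples can be chosen so that $1 \not\in U_1^{(n)}$ for all $n$. This is true for $n = 0$, so assume that it has been arranged for $n-1$.

Carry out the recursion \eqref{recursion} with four variables $T_1, \dots, T_4$ in place of the elements of $Q_n$, multiplying out all products. At $i = 1$ this produces a set $\mathcal{F}$ of expressions. Since there are only $n$ steps, they have bounded size and their coefficients lie in a single small set. Substituting the quadruple $Q_n$ for the variables turns $\mathcal{F}$ into $U_1^{(n)}$, while substituting zeros turns it into $U_1^{(n-1)}$. In particular $f(0) \neq 1$ for all $f \in \mathcal{F}$.

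For $f \in \mathcal{F}$, let $h_f$ be the expression obtained by multiplying out
\[f\big(X,\ Y,\ (1+X)A,\ YA-1\big) - 1.\]
There are a small set $S$ and an integer $N$ such that all of the $f-1$ and all of the $h_f$ have size at most $N$ over $S$. Take $E$, $C$ and $t$ as in Proposition~\ref{generic_prop}. Each $f-1$ is non-zero in $E_C\langle T_1, \dots, T_4\rangle$, as it does not vanish at $0$. By Lemma~\ref{free_lemma} each $h_f$ is non-zero in $E_C\langle X,Y,A\rangle$, and so $h_f(t) \neq 0$. Setting $(x_n,y_n,a_n) = t$ now gives $1 \not\in U_1^{(n)}$, and the claim is proved.

By descending induction on $i$ we have $0 \in U_i^{(n)} \subseteq U_i^{(n+1)}$. The unions $U_i = \bigcup_{n \geq i} U_i^{(n)}$ therefore satisfy
\[U_{i+1} - U_{i+1} \subseteq U_i, \qquad U_{i+1}U_{i+1} \subseteq U_i, \qquad S_iU_{i+1}S_i \subseteq U_i,\]
so they form a base at $0$ for a ring topology. Since $1 \not\in U_1$, this topology is Hausdorff and hence metrizable. Finally $Q_n \subseteq U_n$ for all $n$, so the sequence $(x_n,y_n,a_n)$ is blocking and Lemma~\ref{blocking_lemma} applies.
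\end{proof}

\section{Consequences for the weakening of topologies}\label{consequences}
It remains to treat division rings of finite dimension over their centre, and this case reduces quickly to the commutative one.
\begin{proposition}\label{finite_prop}
If $D$ is finite-dimensional over its centre $Z$, then every Hausdorff ring topology $\tau$ on $D$ can be weakened to a Hausdorff division ring topology.
\end{proposition}
\begin{proof}
Since $D \otimes_Z D^{op} \cong \mathrm{End}_Z(D)$, every $Z$-linear map $D \to D$ has the form $w \mapsto \sum a_iwb_i$ and so is continuous. This applies to the coordinate functions for a $Z$-basis of $D$. Hence $\tau$ is the product topology on $D \cong Z^m$, where $Z$ has the topology induced by $\tau$.

Use Theorem~\ref{GKO_thm} to weaken the topology on $Z$ to a Hausdorff field topology, and let $\tau'$ be the corresponding product topology on $D$. Multiplication is polynomial in the coordinates, so $\tau' \subseteq \tau$ is a Hausdorff ring topology. By Cramer's rule the coordinates of $w^{-1}$ are polynomials in those of $w$ divided by the determinant of left multiplication by $w$. This determinant has no zeros on $D^{\times}$, so inversion is continuous for $\tau'$.
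\end{proof}
Together with \S\ref{further}, this gives the characterization stated as Theorem~\ref{intro_dichotomy}.
\begin{theorem}\label{dichotomy}
Let $D$ be a division ring which is countably generated over its centre $Z$. Then every Hausdorff ring topology on $D$ can be weakened to a Hausdorff division ring topology if and only if $[D:Z]$ is finite.
\end{theorem}
\begin{proof}
Theorem~\ref{infinite_thm} and Proposition~\ref{finite_prop}.
\end{proof}
\begin{example}
Let $k$ be any field. For the ring of fractions of the quantum plane $k\langle x,y\rangle/(xy-qyx)$ with $q \in k^{\times}$, Question~\ref{main_question} has a positive answer exactly when $q$ is a root of unity. For the ring of fractions of the Weyl algebra $A_n(k)$ with $n \geq 1$, it has a positive answer exactly when $k$ has positive characteristic. For a free division ring over $k$ of finite rank at least two, the answer is always negative.
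\end{example}
Nor can the continuity of inversion be recovered by passing to a larger ring.
\begin{proposition}
Let $D$ carry one of the topologies of Theorem~\ref{minimal_thm} or Theorem~\ref{infinite_thm}. Then there is no continuous homomorphism from $D$ to a non-zero Hausdorff topological ring in which inversion is continuous on the group of units. In particular there is none to a Hausdorff topological division ring or to a non-zero Banach algebra.
\end{proposition}
\begin{proof}
Such a homomorphism would be injective and would take $D^{\times}$ into the group of units. Pulling back the topology of the target would give a weaker Hausdorff division ring topology on $D$, contrary to Lemma~\ref{blocking_lemma}.
\end{proof}
Our two constructions leave the following matters open.
\begin{questions}\
\begin{enumerate}
\item Can the topology in Theorem~\ref{infinite_thm} be chosen to be minimal, or locally bounded, when $D$ is the first Weyl division ring over $\mathbb{Q}$?
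\item Is there a division ring which is complete in a minimal ring topology, but in which inversion is not continuous?
\item Suppose that a metrizable ring topology on a division ring has no blocking sequence. Can it be weakened to a Hausdorff division ring topology?
\end{enumerate}
\end{questions}

\end{document}
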